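\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}{\mathcal}
\newcommand{\ce}{\mathrel{\mathop:}=}
\numberwithin{equation}{section}

\title[Uniqueness and nondegeneracy by a Wronskian identity]{A Wronskian proof of uniqueness and nondegeneracy of ground states for Schr\"odinger equations with attractive inverse-power potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fukaya's theorems on uniqueness and nondegeneracy of the positive radial solution of $-\Delta\phi-\gamma|x|^{-\alpha}\phi+\omega\phi=\phi^p$ in $\R^N$, for the full range of parameters. The Wronskian of two solutions satisfies a linear second-order equation whose zeroth-order coefficient has the sign of the classical Poho\v{z}aev function. A maximum principle for this equation gives both uniqueness and radial nondegeneracy, in all dimensions at once.
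\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Aim}

This paper concerns the equation
\begin{equation}\label{eq:sp}
 -\Delta\phi+g(|x|)\phi-|\phi|^{p-1}\phi=0,\quad x\in\R^N,
 \qquad g(r)\ce\omega-\frac{\gamma}{r^\alpha},
\end{equation}
for $\phi\in H^1(\R^N;\mathbb{C})$. The standing assumptions are
\begin{equation}\label{eq:asmp}
 N\ge1,\quad \gamma>0,\quad 0<\alpha<\min\{N,2\},\quad \omega>\omega_0,\quad 1<p<2^*-1,
\end{equation}
where $-\omega_0<0$ is the bottom of the spectrum of $-\Delta-\gamma|x|^{-\alpha}$, $2^*=2N/(N-2)$ for $N\ge3$, and $2^*=\infty$ for $N\le2$. Solutions of \eqref{eq:sp} are profiles of standing waves of a nonlinear Schr\"odinger equation. Uniqueness and nondegeneracy of the ground state allow one to apply the stability theory of \cite{GSS87} to these waves.

Without the potential, uniqueness is due to Coffman \cite{Coff72} for $N=p=3$ and to Kwong \cite{Kwon89} in general. Equations with variable coefficients were studied by Yanagida \cite{Yana91}, Kabeya and Tanaka \cite{KT99}, Byeon and Oshita \cite{BO08}, and Shioji and Watanabe \cite{SW13,SW16}, among others. Dinh \cite{Dinh} deduced uniqueness for \eqref{eq:sp} from \cite{SW13} when $N\ge3$ and $\alpha<1$. Fukaya \cite{Fuka} proved uniqueness and nondegeneracy in the whole range \eqref{eq:asmp} by refining the theory of \cite{SW16}. The same method is used in the later work \cite{FIK25} on potentials in one dimension.

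The proof in \cite{Fuka} is based on a generalized Poho\v{z}aev function, whose sign conditions are checked separately for $N=1$, $N=2$, and $N\ge3$. Uniqueness then follows from several results of \cite{SW13,SW16} on the singular initial value problem and on the quotient of two solutions. Radial nondegeneracy needs a second, variational argument, for which \cite{Fuka} refers to \cite[Theorem~3]{SW16}. Our aim is to replace all of this by the classical Poho\v{z}aev identity and one elementary lemma.

\subsection{Main results}

The radial problem is
\begin{equation}\label{eq:ode}
 \begin{cases}
 u''+\dfrac{N-1}{r}u'-g(r)u+u^p=0,\quad r>0,\\[4pt]
 u\in C[0,\infty)\cap C^2(0,\infty),\quad u>0\text{ on }[0,\infty),\quad \lim_{r\to\infty}u(r)=0,\\[2pt]
 \lim_{r\searrow0}u'(r)=0\quad\text{if }N=1.
 \end{cases}
\end{equation}
We identify radial functions with their profiles. Put
\[
 Q(v)\ce\int_{\R^N}\bigl(|\nabla v|^2+g|v|^2\bigr)\,dx,\qquad
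 S_\omega(v)\ce\frac12Q(v)-\frac1{p+1}\|v\|_{L^{p+1}}^{p+1}.
\]
A \emph{ground state} is a nonzero solution of \eqref{eq:sp} that minimizes $S_\omega$ among all nonzero solutions. The set of ground states is denoted by $\mc G_\omega$. The following three statements are the main results of \cite{Fuka}.

\begin{theorem}\label{thm:unique}
Under \eqref{eq:asmp}, problem \eqref{eq:ode} has exactly one solution $\phi_\omega$.
\end{theorem}

\begin{corollary}\label{cor:gs}
Under \eqref{eq:asmp}, $\phi_\omega$ is the only positive radial solution of \eqref{eq:sp} in $H^1(\R^N)$, and $\mc G_\omega=\{e^{i\theta}\phi_\omega\mid\theta\in\R\}$.
\end{corollary}

\begin{theorem}\label{thm:nond}
Under \eqref{eq:asmp}, the operator $L_1\ce-\Delta+g-p\phi_\omega^{p-1}$ has trivial kernel in $H^1(\R^N;\R)$.
\end{theorem}

\subsection{Strategy and difficulty}

Two positive solutions $u,v$ of \eqref{eq:ode} might a priori cross many times, so their Wronskian $W=r^{N-1}(uv'-u'v)$ has no evident sign. We observe that it satisfies the linear equation
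\begin{equation}\label{eq:key}
 (rW'-YW)'=\frac{p+1}{2r^{N-1}}\left(\frac{P_u}{u^2}+\frac{P_v}{v^2}\right)W,
 \qquad Y=N+\frac{p+1}{2}\,\frac{r(uv)'}{uv}.
\end{equation}
Here $P_u$ is the classical Poho\v{z}aev function \eqref{eq:P}. It is positive for the same reason in every dimension: $u$ decreases and $2g+rg'$ increases. Hence $W$ cannot have a nodal interval, and $u=v$. The Wronskian of $u$ and a radial element of $\ker L_1$ satisfies \eqref{eq:key} with $v=u$, so radial nondegeneracy follows from the same lemma. We need no shooting, no uniqueness for the singular initial value problem, and no Morse index.

To show that elements of $\ker L_1$ are radial, we work on open half-spaces. These do not contain the singularity of $g$, so the boundary terms at the origin analyzed in \cite{Fuka} do not arise.

The closest earlier argument is that of Shioji and Watanabe \cite{SW13,SW16}, who also control the sign of $(v/u)'$ through the positivity of a Poho\v{z}aev-type function. The use of the classical function in uniqueness proofs is well established; see Erbe and Tang \cite{ET97}. So is its relation \eqref{eq:slope} with $ru'/u$; see \cite{CW26,LX26} for recent uses in autonomous problems. In the linearized case, passing to an equation for $W$ is Darboux's transformation, and our comparison function was suggested by the one-dimensional Brascamp--Lieb inequality \cite{BL76}. The Riccati argument for decay (cf.\ \cite{PS83}), the half-space argument (cf.\ \cite{DGP99}), and the contents of Section~\ref{sec:reg} are standard. What we have not found in the literature is \eqref{eq:key}, which holds exactly for two distinct solutions, and its use for both theorems.

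\subsection{Organization of this paper}

Section~\ref{sec:reg} connects ground states with \eqref{eq:ode}. Section~\ref{sec:uni} proves Theorem~\ref{thm:unique} and Corollary~\ref{cor:gs}; its uniqueness argument is independent of Section~\ref{sec:reg}. Section~\ref{sec:nond} proves Theorem~\ref{thm:nond}.

\section{Regularity and symmetry of ground states}\label{sec:reg}

\subsection{Preliminaries}

Since $\alpha<\min\{N,2\}$, we have $|x|^{-\alpha}\in L^s+L^\infty$ for some $s>\max\{1,N/2\}$. By the H\"older and Sobolev inequalities, for each $\varepsilon>0$,
\[
 \int_{\R^N}|x|^{-\alpha}|v|^2\,dx\le\varepsilon\|\nabla v\|_{L^2}^2+C_\varepsilon\|v\|_{L^2}^2 .
\]
As $Q(v)\ge(\omega-\omega_0)\|v\|_{L^2}^2$, it follows that $Q^{1/2}$ is an equivalent Hilbert norm on $H^1(\R^N)$. We quote two textbook results.

\begin{itemize}
\item[(A)] \cite[Theorem~11.7]{LL01}. If $w\in H^1(\R^N)$ solves $-\Delta w+Vw=0$ and $V\in L^s_{\mathrm{loc}}(\R^N)$ for some $s>\max\{1,N/2\}$, then $w$ is continuous.
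\item[(B)] \cite[Sections~3.3, 3.4, and 7.17]{LL01}. The symmetric-decreasing rearrangement $v^*$ of a nonnegative $v\in H^1(\R^N)$ has the same Lebesgue norms as $v$, and
\[
 \|\nabla v^*\|_{L^2}\le\|\nabla v\|_{L^2},\qquad
 \int_{\R^N}|x|^{-\alpha}v^2\,dx\le\int_{\R^N}|x|^{-\alpha}(v^*)^2\,dx.
\]
The last inequality is strict unless $v=v^*$.
\end{itemize}

\subsection{Regularity}

\begin{lemma}\label{lem:flux}
Let $w\in H^1(\R^N)$ and $F$ be real, radial, and continuous, and let $-\Delta w+gw=F$. Then $w\in C^2(0,\infty)$, $w(r)\to0$ as $r\to\infty$, and
\begin{equation}\label{eq:flux}
 r^{N-1}w'(r)=\int_0^r t^{N-1}(gw-F)\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Test the equation with the radial function that equals $1$ on $[0,r]$, equals $0$ on $[r+\varepsilon,\infty)$, and is affine in between. Letting $\varepsilon\searrow0$ gives \eqref{eq:flux} for almost every $r$. Its right-hand side is $C^1$ on $(0,\infty)$, so $w\in C^2(0,\infty)$. Finally, the profile of $w$ lies in $H^1(1,\infty)$ and therefore tends to zero.
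\end{proof}

\begin{lemma}\label{lem:toode}
A nonzero, nonnegative, radial solution $u\in H^1(\R^N)$ of \eqref{eq:sp} solves \eqref{eq:ode}.
\end{lemma}

\begin{proof}
We have $u^{p-1}\in L^{(p+1)/(p-1)}$, and this exponent exceeds $\max\{1,N/2\}$. Thus $u$ is continuous by (A), and Lemma~\ref{lem:flux} applies with $F=u^p$. Only positivity remains to be shown. A zero of $u$ in $(0,\infty)$ would be a double zero and would force $u\equiv0$. Since $g<0$ near the origin, \eqref{eq:flux} gives $u'<0$ there, and so $u(0)>0$.
\end{proof}

\subsection{Symmetry}

\begin{proposition}\label{prop:gs}
Ground states exist, and each has the form $e^{i\theta}u$ with $\theta\in\R$ and $u$ a solution of \eqref{eq:ode}.
\end{proposition}

\begin{proof}
Let $R(v)\ce Q(v)/\|v\|_{L^{p+1}}^2$. By (B), $R(|v|^*)\le R(|v|)\le R(v)$. Hence $R$ has a minimizing sequence of symmetric-decreasing functions $v_n$ with $\|v_n\|_{L^{p+1}}=1$. It is bounded in $H^1$, so $v_n(x)\le C|x|^{-N/2}$. By this bound and Rellich's theorem, a subsequence converges weakly in $H^1$ and strongly in $L^{p+1}$. Its limit minimizes $R$.

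A minimizer normalized by $Q(v)=\|v\|_{L^{p+1}}^{p+1}$ solves \eqref{eq:sp}. Every nonzero solution satisfies this normalization, and hence $S_\omega(v)=\frac{p-1}{2(p+1)}R(v)^{(p+1)/(p-1)}$. Thus $\mc G_\omega$ is the nonempty set of normalized minimizers.

Let $\phi\in\mc G_\omega$ and $u=|\phi|$. Minimality gives $Q(u^*)=Q(u)=Q(\phi)$. Therefore $u\in\mc G_\omega$, $u=u^*$ by (B), and $u$ solves \eqref{eq:ode} by Lemma~\ref{lem:toode}. As $u$ is positive and continuous, $\phi/u\in H^1_{\mathrm{loc}}$ and $|\nabla\phi|^2=|\nabla u|^2+u^2|\nabla(\phi/u)|^2$. Now $Q(u)=Q(\phi)$ shows that $\phi/u$ is constant.
\end{proof}

\section{Uniqueness of ground states}\label{sec:uni}

\subsection{Positivity of the Poho\v{z}aev function}

In this subsection $u$ is any solution of \eqref{eq:ode}. The energy $E\ce(u')^2-gu^2+\frac{2}{p+1}u^{p+1}$ satisfies
\begin{equation}\label{eq:E}
 E'=-\frac{2(N-1)}{r}(u')^2-g'u^2\le0.
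\end{equation}

\begin{lemma}\label{lem:basic}
We have $u'<0$ on $(0,\infty)$ and $u'=O(r^{1-\alpha})$ as $r\searrow0$. For large $r$, the function $-u'/u$ lies between two positive constants. In particular, $u$ and $u'$ decay exponentially.
\end{lemma}

\begin{proof}
The function $(r^{N-1}u')'=r^{N-1}(gu-u^p)$ is integrable near $0$, so $r^{N-1}u'$ has a limit there. The limit is zero: by assumption if $N=1$, and because $u$ is bounded if $N\ge2$. Integrating from $0$, we find that $u'=O(r^{1-\alpha})$ and that $u'<0$ for small $r$.

Since $u\to0$ at infinity, $\liminf_{r\to\infty}E\ge0$, and so $E\ge0$ by \eqref{eq:E}. At a zero of $u'$ this gives
\[
 u''=gu-u^p\le-\frac{p-1}{p+1}u^p<0.
\]
At a first zero of $u'$ we would have $u''\ge0$. Hence $u'<0$ everywhere.

The positive function $y=-u'/u$ solves $y'=y^2-\frac{N-1}{r}y-g+u^{p-1}$. For all large $r$, therefore,
\[
 y^2-y-\omega\le y'\le y^2-\omega/2 .
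\]
If $y<\sqrt{\omega/2}$ at such a point, then $y$ later reaches zero. If $y>1+\sqrt\omega$, then $y$ blows up at a finite radius. Both are impossible.
\end{proof}

\begin{lemma}\label{lem:P}
On $(0,\infty)$,
\[
 (p+1)\left(\frac{ru'}{u}\right)'+(p-1)ru^{p-1}<0.
\]
\end{lemma}

\begin{proof}
Define the Poho\v{z}aev function
\begin{equation}\label{eq:P}
 P_u\ce r^NE+(N-2)r^{N-1}uu'.
\end{equation}
By the equation,
\begin{equation}\label{eq:slope}
 \left(\frac{ru'}{u}\right)'
 =rg-ru^{p-1}-\frac{r(u')^2}{u^2}-(N-2)\frac{u'}{u}
 =-\frac{p-1}{p+1}ru^{p-1}-\frac{P_u}{r^{N-1}u^2}.
\end{equation}
So we must show that $P_u>0$. From \eqref{eq:E} and $(r^{N-1}uu')'=r^{N-1}((u')^2+gu^2-u^{p+1})$ we obtain
\[
 P_u'=r^{N-1}u^2\bigl[\nu u^{p-1}-(2g+rg')\bigr],\qquad \nu\ce\frac{2N}{p+1}-(N-2)>0.
\]
The bracket is strictly decreasing, because $u'<0$ and $2g+rg'=2\omega-(2-\alpha)\gamma r^{-\alpha}$ is increasing. By Lemma~\ref{lem:basic}, $P_u=O(r^{N-\alpha})\to0$ as $r\searrow0$, and $P_u\to0$ as $r\to\infty$. Hence $P_u'$ is first positive and then negative, and $P_u>0$.
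\end{proof}

\subsection{A maximum principle for Wronskians}

\begin{lemma}\label{lem:key}
Let $u$ and $v$ be solutions of \eqref{eq:ode}, possibly equal, and put
\[
 \rho\ce r^N(uv)^{(p+1)/2},\qquad B\ce\frac{p-1}{2}\,r\,(u^{p-1}+v^{p-1}).
\]
Suppose that $W,T\in C^1(0,\infty)$ satisfy
\begin{equation}\label{eq:sys}
 rW'=\rho T,\qquad \rho T'=-BW,\qquad
 \lim_{r\searrow0}W(r)=\lim_{r\to\infty}rW(r)=0.
\end{equation}
Then $W\equiv T\equiv0$.
\end{lemma}

\begin{proof}
Set
\[
 Y\ce\frac{r\rho'}{\rho}=N+\frac{p+1}{2}\left(\frac{ru'}{u}+\frac{rv'}{v}\right),
 \qquad Z\ce rW'-YW=\rho T-YW.
\]
Lemma~\ref{lem:basic} gives $|Y|\le C(1+r)$. Lemma~\ref{lem:P}, applied to $u$ and to $v$, gives $Y'+B<0$. Since $\rho'T=YW'$, we have
\begin{equation}\label{eq:Z}
 Z'=-(Y'+B)W.
\end{equation}
(In view of \eqref{eq:slope}, this is \eqref{eq:key}.)

Suppose that $\{W>0\}$ has a component $(a,b)$, where $0\le a<b\le\infty$. By \eqref{eq:Z}, $Z$ is strictly increasing on $(a,b)$, so its limits at the endpoints satisfy $-\infty\le Z(a+)<Z(b-)\le\infty$. At both endpoints $W\to0$ and $YW\to0$, so these are also the limits of $rW'$. A positive function that tends to zero at both endpoints can neither decrease near $a$ nor increase near $b$. Hence $Z(a+)\ge0\ge Z(b-)$, a contradiction.

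Thus $W\le0$. The same argument for $(-W,-T)$ gives $W\equiv0$, and then $T=rW'/\rho\equiv0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
A solution exists by Proposition~\ref{prop:gs}. Let $u$ and $v$ be two solutions, let $\mu=(p-1)/2$, and put
\[
 W\ce r^{N-1}(uv'-u'v),\qquad
 T\ce\left(\frac uv\right)^{\mu}-\left(\frac vu\right)^{\mu}=\frac{u^{p-1}-v^{p-1}}{(uv)^\mu}.
\]
The equations for $u$ and $v$ give
\[
 rW'=r^Nuv\,(u^{p-1}-v^{p-1})=\rho T,
\]
and direct differentiation gives
\[
 T'=\mu\,\frac{u^{p-1}+v^{p-1}}{(uv)^\mu}\left(\frac{u'}{u}-\frac{v'}{v}\right)=-\frac{BW}{\rho}.
\]
By Lemma~\ref{lem:basic}, $W$ is $O(r^{N-\alpha})$ at the origin and decays exponentially at infinity. Lemma~\ref{lem:key} yields $T\equiv0$, that is, $u=v$.
\end{proof}

Corollary~\ref{cor:gs} now follows from Lemma~\ref{lem:toode}, Proposition~\ref{prop:gs}, and the invariance of $\mc G_\omega$ under changes of phase.

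\begin{remark}
This section also proves uniqueness when $\gamma=0$ and $\omega>0$, which is Kwong's theorem \cite{Kwon89} in $\R^N$. In that case take $\alpha=0$ in the estimates. The only other change is the reason why $u'<0$ for small $r$: the inequality $E(0+)\ge0$ gives $\omega u(0)-u(0)^p<0$.
\end{remark}

\section{Nondegeneracy of the ground state}\label{sec:nond}

Write $u=\phi_\omega$, and let $w\in H^1(\R^N;\R)$ satisfy $L_1w=0$. By (A), $w$ is continuous.

\subsection{Reduction to radial functions}

\begin{lemma}\label{lem:rad}
The function $w$ is radial.
\end{lemma}

\begin{proof}
Fix a unit vector $e$ and let $\Omega=\{x\cdot e>0\}$. By \eqref{eq:ode}, $u$ is smooth away from the origin. On $\Omega$ the function $\psi\ce-\partial_eu=-u'(r)\,x\cdot e/r$ is positive, and differentiating \eqref{eq:sp} gives
\[
 L_1\psi=(\partial_eg)u=h\psi,\qquad h\ce-\frac{g'u}{u'}>0.
\]
For real $\zeta\in C_{\mathrm c}^\infty(\Omega)$, we integrate Picone's identity
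\[
 |\nabla\zeta|^2-\nabla\psi\cdot\nabla(\zeta^2/\psi)=\psi^2|\nabla(\zeta/\psi)|^2\ge0
\]
and obtain
\begin{equation}\label{eq:picone}
 \langle L_1\zeta,\zeta\rangle\ge\int_\Omega h\zeta^2\,dx.
\end{equation}
The left-hand side is continuous on $H^1(\R^N)$. By Fatou's lemma, \eqref{eq:picone} therefore holds for all $\zeta\in H_0^1(\Omega)$, extended by zero.

Let $\sigma$ be the reflection in $\partial\Omega$ and $\tilde w\ce w-w\circ\sigma$. Then $L_1\tilde w=0$, and $\zeta\ce\tilde w\mathbf 1_\Omega$ belongs to $H_0^1(\Omega)$. Since $\langle L_1\zeta,\zeta\rangle=\langle L_1\tilde w,\zeta\rangle=0$, inequality \eqref{eq:picone} gives $\zeta=0$. Hence $w=w\circ\sigma$. Any two distinct points of equal norm are exchanged by such a reflection, so $w$ is radial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nond}}

\begin{proof}[Proof of Theorem~\ref{thm:nond}]
By Lemma~\ref{lem:rad}, we may apply Lemma~\ref{lem:flux} with $F=pu^{p-1}w$. It shows that $w$ is bounded, that $w\in C^2(0,\infty)$, and that $|w'|\le C(r^{1-\alpha}+r)$. Put
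\[
 W\ce r^{N-1}(uw'-u'w),\qquad T\ce-(p-1)\frac wu.
\]
By Lemma~\ref{lem:basic}, $W$ is $O(r^{N-\alpha})$ at the origin and decays exponentially at infinity. Take $v=u$ in Lemma~\ref{lem:key}, so that $\rho=r^Nu^{p+1}$ and $B=(p-1)ru^{p-1}$. Then
\[
 rW'=-(p-1)r^Nu^pw=\rho T,\qquad
 T'=-\frac{(p-1)W}{r^{N-1}u^2}=-\frac{BW}{\rho}.
\]
Thus \eqref{eq:sys} holds. We conclude that $T\equiv0$, that is, $w=0$.
\end{proof}

\end{document}
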